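# Best multilinear rank approximation of symmetric tensors: Banach's theorem beyond rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real symmetric or partially symmetric tensor has a best rank-one approximation with the same symmetry. We extend this theorem to every multilinear rank. For a symmetric tensor of order $d$, requiring the approximation to be symmetric multiplies the optimal squared error by at most $1+1/d$, and the order $1/d$ is optimal. The best symmetric approximation has at least $d!/d^d$ times the squared norm of the best unconstrained one, and this constant is sharp for $d\ge3$. In dimension $n$ there is no loss at all for multilinear rank $r\in\{1,n-1,n\}$. For every other $r$ and every $d\ge3$ there is a loss on an open set of tensors, except possibly when $(d,r)=(3,2)$. This answers a question of Friedland and Ottaviani in the negative and disproves the real case of a conjecture of Friedland.

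## 1. Introduction

All spaces are real and Euclidean, tensors carry the Hilbert–Schmidt norm, and projections are orthogonal.

A *format* is a list of *blocks* $(n_i,d_i,r_i)$, $1\le i\le m$, with $d_i\ge1$ and $1\le r_i\le n_i$. Put $V_i=\mathbb R^{n_i}$ and
$$\mathcal S=\bigotimes_{i=1}^m S^{d_i}V_i\ \subset\ \bigotimes_{i=1}^m V_i^{\otimes d_i}.$$
Thus $\mathcal S$ consists of the tensors that are symmetric within each block. The fully symmetric case is $m=1$.

Let $\mathcal M$ be the set of tensors that lie in $\bigotimes_i\bigotimes_{j\le d_i}U_{ij}$ for some subspaces $U_{ij}\subset V_i$ of dimension $r_i$. These are the tensors of multilinear (Tucker) rank at most $r_i$ in each mode of block $i$. For $T\in\mathcal S$ define
$$\mathcal E(T)=\min_{A\in\mathcal M}\|T-A\|^2,\qquad \mathcal E_s(T)=\min_{A\in\mathcal M\cap\mathcal S}\|T-A\|^2 .$$
The corresponding best approximations have squared norms
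$$\mathcal C(T)=\|T\|^2-\mathcal E(T),\qquad \mathcal C_s(T)=\|T\|^2-\mathcal E_s(T).$$
Call the format *exact* if $\mathcal E_s=\mathcal E$ on $\mathcal S$, that is, if a best approximation can always be chosen in $\mathcal S$.

### Previous results

Friedland's main theorem [F1, Theorem 1] says that every format with all $r_i=1$ is exact. The fully symmetric case goes back to Banach [Ba] and was also proved in [CHLZ]. Friedland and Ottaviani [FO] proved that the best rank-one approximation is unique for almost all $T\in\mathcal S$. Carando and Rodríguez [CR] determined which tuples of vectors can be optimal for a symmetric tensor.

For higher multilinear rank, Friedland and Ottaviani close [FO] by asking whether a best approximation can be chosen in $\mathcal S$ and, if so, whether it is almost always unique. Friedland conjectured exactness for $m=1$ and $r\le d-1$ [F2, Conjecture 8.7 of the arXiv version]. Begović Kovač and Kressner [BK, Remark 3.1] cite supporting numerical evidence from [IAV], list the known cases $d=2$ and $r=1$, and record the general question as open.

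The best general bound I know of is $\mathcal E_s\le(\sum_i d_i)\,\mathcal E$. It comes from the truncated higher-order singular value decomposition [DDV]; see [JKKW] for the symmetric case.

Other notions of rank have also been studied. Friedland and Stawiska [FS] proved symmetry of best border rank approximations on certain open sets. Mickelin and Karaman [MK] gave counterexamples for approximation by sums of orthogonal rank-one tensors.

### New results

Call block $i$ *intermediate* if $d_i\ge2$ and $2\le r_i\le n_i-2$. Let $J$ be the set of intermediate blocks. Put $d_*=\min_{i\in J}d_i$, with $d_*=\infty$ if $J=\emptyset$.

**Theorem 1.** *For every format and every $T\in\mathcal S$,*
$$\mathcal E_s(T)\le\Bigl(1+\frac1{d_*}\Bigr)\mathcal E(T),\qquad \mathcal C_s(T)\ge\Bigl(\prod_{i\in J}\frac{d_i!}{d_i^{\,d_i}}\Bigr)\mathcal C(T).$$
*In particular, the format is exact if $r_i\in\{1,n_i-1,n_i\}$ whenever $d_i\ge2$. In every exact format, almost every $T\in\mathcal S$ has a unique best approximation in $\mathcal M$.*

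Friedland's theorem is the case $r_1=\dots=r_m=1$. For fully symmetric tensors, the previous factor $d$ becomes $1+1/d$. For every format the factor is at most $3/2$.

**Theorem 2 (sharpness).** *Let $m=1$ and fix $d\ge3$. Over all $n$, $r$ and $T$,*
$$\inf\frac{\mathcal C_s(T)}{\mathcal C(T)}=\frac{d!}{d^d},\qquad 
\sup\frac{\mathcal E_s(T)}{\mathcal E(T)}\ge\frac{1-(1-1/d)^d}{1-\sum_{j=0}^d(-1)^j/j!}=1+\frac1{2(e-1)d}+O(d^{-2}).$$
*For $m=2$ and $(d_1,d_2)=(2,1)$, the infimum is $1/2$ and the supremum is $3/2$.*

**Theorem 3 (which formats are exact).** *Suppose block 1 is intermediate. Call it isolated if $r_i=1$ for all $i\ge2$.*

1. *If block 1 is isolated and $d_1=2$, the format is exact.*
2. *Suppose that block 1 is not isolated, or that $d_1\ge4$, or that $d_1=3$ and $r_1\ge3$. Then there is a nonempty open set of $T\in\mathcal S$ none of whose best approximations in $\mathcal M$ lies in $\mathcal S$.*

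So for symmetric tensors of order $d\ge4$, exactness holds **if and only if** $r\in\{1,n-1,n\}$. The case $(n,d,r)=(4,4,2)$ disproves Friedland's conjecture over $\mathbb R$. Theorems 1 and 3 decide every format except those with an isolated block having $d_1=3$, $r_1=2$ and $n_1\ge4$. I do not settle that case.

The same construction shows that Friedland's partially symmetric theorem does not extend to any higher tensor rank.

**Corollary 4.** *Let $2\le r\le n-2$. There is a nonempty open set of $T\in S^2\mathbb R^n\otimes\mathbb R^2$ for which no best approximation of border rank at most $r$ is symmetric in its first two modes.*

## 2. Three lemmas

The point of a subspace nearest to $T$ is the projection of $T$. Also, a tensor in $\mathcal S$ has the same minimal subspace in all modes of a block. Hence
$$\mathcal C(T)=\max\Bigl\|\Bigl(\bigotimes_{i,j}P_{ij}\Bigr)T\Bigr\|^2,\qquad 
\mathcal C_s(T)=\max\Bigl\|\Bigl(\bigotimes_iP_i^{\otimes d_i}\Bigr)T\Bigr\|^2, \tag{1}$$
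where $P_{ij}$ and $P_i$ range over projections of rank $r_i$ on $V_i$. Both functions are continuous in $T$.

We first treat one block. Let $T\in S^dV\otimes W$, where $\dim V=n$ and $W$ is an arbitrary auxiliary space. For self-adjoint operators $A_j$ on $V$, put
$$F(A_1,\dots,A_d)=\langle T,(A_1\otimes\dots\otimes A_d\otimes I_W)T\rangle .$$
The form $F$ is multilinear and symmetric, and it is nonnegative on positive semidefinite arguments. It is therefore monotone in each argument when the others are positive semidefinite.

**Lemma 5 (rank one and corank one).** *If $r\in\{1,n-1\}$, the maximum of $F(P_1,\dots,P_d)$ over projections of rank $r$ is attained with $P_1=\dots=P_d$.*

*Proof.* We adapt the bisector step familiar from proofs of Banach's theorem (see, for example, [CHLZ, CR]). Write $P_j=\pi(x_j)$ with $|x_j|=1$, where $\pi(x)=xx^\top$ in the first case and $\pi(x)=I-xx^\top$ in the second.

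Among all maximizing tuples, choose one for which $S=x_1+\dots+x_d$ has the largest norm. Changing the sign of $x_j$ preserves optimality. Hence $|S-2x_j|\le|S|$, which gives $\langle S,x_j\rangle\ge1$.

Suppose that two of the vectors differ, say $x_1\ne x_2$. We also have $x_1\ne-x_2$. So
$$x_1=ca+sb,\qquad x_2=ca-sb$$
with unit vectors $a,b$ and numbers $c,s>0$ satisfying $c^2+s^2=1$.

Apply $P_3,\dots,P_d$ to $T$ and slice the result along its first two modes. This gives symmetric matrices $R_k$ with
$$\Phi(x,y):=F(\pi(x),\pi(y),P_3,\dots,P_d)=\sum_k\operatorname{tr}\bigl(R_k\pi(x)R_k\pi(y)\bigr).$$
In both cases
$$\Phi(x,y)=\text{const}+q(x)+q(y)+\sum_k(x^\top R_ky)^2$$
for a quadratic form $q$, which is zero in the first case. We have
$$q(x_1)+q(x_2)=2c^2q(a)+2s^2q(b),\qquad x_1^\top R_kx_2=c^2\,a^\top R_ka-s^2\,b^\top R_kb .$$
By convexity of the square, $\Phi(x_1,x_2)\le c^2\Phi(a,a)+s^2\Phi(b,b)$. Thus $(a,a,x_3,\dots,x_d)$ is also a maximizer. Its sum is $S+2(1-c)a$. This is longer than $S$, because $\langle S,a\rangle=\langle S,x_1+x_2\rangle/(2c)>0$. This is a contradiction. ∎

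The next lemma shows that the symmetric problem is unchanged when the set of projections is replaced by its convex hull. The argument is in the spirit of pipage rounding [AS], with subharmonicity in place of convexity.

**Lemma 6 (rounding).** *If $0\preceq K\preceq I$ and $\operatorname{tr}K=r$ is an integer, then some projection $P$ of rank $r$ satisfies $F(P,\dots,P)\ge F(K,\dots,K)$.*

*Proof.* Let $\mathcal K$ be the compact set of all such $K$. Among the maximizers of $F(K,\dots,K)$ on $\mathcal K$, choose $K$ with the largest Hilbert–Schmidt norm.

Suppose that $K$ is not a projection. Since its trace is an integer, it has orthonormal eigenvectors $a,b$ with eigenvalues in $(0,1)$. Put
$$Z=aa^\top-bb^\top,\qquad X=ab^\top+ba^\top,\qquad K_{s,t}=K+sZ+tX .$$
Then $K_{s,t}\in\mathcal K$ for $(s,t)$ in a small disc about $0$. The Laplacian of $h(s,t)=F(K_{s,t},\dots,K_{s,t})$ is zero if $d=1$. Otherwise it equals
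$$d(d-1)\bigl\langle T,\bigl((Z\otimes Z+X\otimes X)\otimes K_{s,t}^{\otimes(d-2)}\otimes I_W\bigr)T\bigr\rangle .$$
Direct computation gives
$$Z\otimes Z+X\otimes X=\psi\psi^\top-\chi\chi^\top,\qquad \psi=a\otimes a+b\otimes b,\quad \chi=a\otimes b-b\otimes a .$$
The contraction of $T$ with $\chi$ vanishes by symmetry, so $h$ is subharmonic on the disc. It has a maximum at the centre and is therefore constant. But $K_{s,0}$ or $K_{-s,0}$ has larger norm than $K$ when $s\neq0$. This is a contradiction. ∎

**Lemma 7 (averaging).** *Let $P_1,\dots,P_d$ be projections and $K=\frac1d\sum_jP_j$. Then*
$$F(K,\dots,K)\ge\frac{d!}{d^d}F(P_1,\dots,P_d), \tag{2}$$
$$F(P_1,\dots,P_d)-F(K,\dots,K)\le\frac1d\bigl(\|T\|^2-F(P_1,\dots,P_d)\bigr). \tag{3}$$

*Proof.* For (2), expand $F(K,\dots,K)$ into $d^d$ nonnegative terms and keep the $d!$ terms with distinct indices.

For (3), we compare sampling with and without replacement, one argument at a time. Let $(A_1,\dots,A_d)$ be a uniformly random permutation of $(P_1,\dots,P_d)$, and let $B_j=I-A_j$. Put
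$$F_p=\mathbb E\,F(A_1,\dots,A_p,K,\dots,K).$$
Then $F_1=F(K,\dots,K)$ and $F_d=F(P_1,\dots,P_d)$.

Fix $1\le p<d$ and write $\Phi(X,Y)=F(A_1,\dots,A_{p-1},X,Y,K,\dots,K)$. Substitute $K=\frac1d\sum_lA_l$ in the second argument of $F_p=\mathbb E\,\Phi(A_p,K)$. By symmetry of $F$ and exchangeability, each $l>p$ contributes $F_{p+1}/d$, and each $l\le p$ contributes $\mathbb E\,\Phi(A_p,A_p)/d$. Hence
$$F_{p+1}-F_p=\frac pd\,\mathbb E\bigl[\Phi(A_p,A_{p+1})-\Phi(A_p,A_p)\bigr]
=-\frac p{2d}\,\mathbb E\,\Phi(A_p-A_{p+1},A_p-A_{p+1}).$$
Now $A_p-A_{p+1}=B_{p+1}-B_p$, and $\Phi(B_j,B_j)\ge0$. Using also $K\preceq I$, we get
$$F_{p+1}-F_p\le\frac pd\,\mathbb E\,\Phi(B_p,B_{p+1})\le\frac{b_p}d,$$
where
$$b_p=p\,\mathbb E\,F(A_1,\dots,A_{p-1},B_p,B_{p+1},I,\dots,I).$$

Expand $\|T\|^2=\mathbb E\,F(A_1+B_1,\dots,A_d+B_d)$ into nonnegative terms indexed by words in the letters $A,B$. The word with no $B$ contributes $F_d$. The words whose second $B$ is in position $p+1$ contribute exactly $b_p$, since there are $p$ equivalent positions for the first $B$. These classes of words are disjoint. So $\sum_pb_p\le\|T\|^2-F_d$, and summing over $p$ proves (3). ∎

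## 3. Proof of Theorem 1

Choose projections $P_{ij}$ attaining $\mathcal C(T)$ in (1). Apply Lemma 5 to one block at a time, applying the other projections to $T$ and absorbing the other blocks into $W$. We may then assume that $P_{i1}=\dots=P_{id_i}$ for every $i\notin J$. The cases $d_i=1$ and $r_i=n_i$ need no argument.

Put
$$\Pi_i=\bigotimes_jP_{ij},\qquad K_i=\frac1{d_i}\sum_jP_{ij},\qquad \mathbf K_i=K_i^{\otimes d_i},$$
$$G_i=\langle T,(\Pi_1\otimes\dots\otimes\Pi_i\otimes\mathbf K_{i+1}\otimes\dots\otimes\mathbf K_m)T\rangle\qquad(0\le i\le m).$$
Then $G_m=\mathcal C(T)$. Lemmas 6 and 7 can be used in any one block after applying to $T$ the square roots of the positive semidefinite operators on the other blocks.

We have $0\preceq K_i\preceq I$ and $\operatorname{tr}K_i=r_i$. Applying Lemma 6 to each block in turn gives $\mathcal C_s(T)\ge G_0$.

For $i\notin J$ we have $G_{i-1}=G_i$. For $i\in J$, inequality (2) gives $G_{i-1}\ge(d_i!/d_i^{d_i})G_i$. This proves the bound on $\mathcal C_s$.

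By (3) and $\mathbf K_l\preceq I$, for every $i$,
$$G_i-G_{i-1}\le\frac1{d_*}\bigl\langle T,\bigl(\Pi_1\otimes\dots\otimes\Pi_{i-1}\otimes(I-\Pi_i)\otimes I\otimes\dots\otimes I\bigr)T\bigr\rangle .$$
The inner products on the right sum to $\|T\|^2-G_m=\mathcal E(T)$. Hence
$$\mathcal E_s(T)-\mathcal E(T)\le G_m-G_0\le\mathcal E(T)/d_* .$$

It remains to prove uniqueness in an exact format. We use differentiability of the optimal value, as in [FO]. By (1), $\mathcal C$ is convex on $\mathcal S$, so it is differentiable almost everywhere. Let $T$ be a point of differentiability.

Every best approximation has the form $A=\Pi T$ for an optimal product projection $\Pi$. The function $S\mapsto\|\Pi S\|^2$ on $\mathcal S$ touches $\mathcal C$ from below at $T$. Thus $\nabla\mathcal C(T)=2\operatorname{Sym}A$, where $\operatorname{Sym}$ is the projection onto $\mathcal S$.

By exactness, some best approximation $B$ lies in $\mathcal S$. Therefore $\operatorname{Sym}A=B$. Since $\|A\|^2=\mathcal C(T)=\|B\|^2$, it follows that $A=B$. ∎

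## 4. Proof of Theorem 2

We use a random block version of the monomial $x_1\cdots x_d$, the classical extremal example for the polarization constant $d^d/d!$.

Let $V=E_1\oplus\dots\oplus E_d$ with $\dim E_j=N$. Take $W=\mathbb R$ if $d\ge3$. If $d=2$, take $W=\mathbb R^N$ and regard it as a second block $(N,1,N)$. Let
$$G=E_1\otimes\dots\otimes E_d\otimes W,\qquad D=\dim G\ge N^3 .$$
Let $U_\sigma$ permute the factors of $V^{\otimes d}$. The spaces $U_\sigma G$ are mutually orthogonal, so $\iota=(d!)^{-1/2}\sum_\sigma U_\sigma$ is an isometry from $G$ into $S^dV\otimes W$. Put $T=\iota g$, with $g$ a standard Gaussian vector in $G$. Take $r=\ell N$, where $\ell\in\{1,d-1\}$.

**Unconstrained approximation.** For $\ell=1$, project mode $j$ onto $E_j$. This keeps exactly one of the $d!$ summands of $T$. For $\ell=d-1$, project mode $j$ onto $E_j^\perp$. This keeps exactly the summands indexed by derangements. Hence
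$$\frac{\mathcal C(T)}{\|T\|^2}\ge\frac1{d!}\quad(\ell=1),\qquad 
\frac{\mathcal C(T)}{\|T\|^2}\ge\sum_{j=0}^d\frac{(-1)^j}{j!}\quad(\ell=d-1). \tag{4}$$

**Symmetric approximation.** For a projection $P$ of rank $r$, let $M(P)=\iota^\top(P^{\otimes d}\otimes I_W)\iota$. Then $F(P,\dots,P)=g^\top M(P)g$ and $0\preceq M(P)\preceq I$.

Write $P_{ab}$ for the $N\times N$ blocks of $P$. Since $P^{\otimes d}$ commutes with every $U_\sigma$,
$$\operatorname{tr}M(P)=\dim W\sum_\sigma\ \prod_{\text{cycles }(a_1\dots a_l)\text{ of }\sigma}\operatorname{tr}(P_{a_1a_2}\cdots P_{a_la_1}).$$
The term of the identity permutation is $\prod_a\operatorname{tr}P_{aa}\le(r/d)^d$, by the inequality of arithmetic and geometric means. Every other permutation has at most $d-1$ cycles, and each trace has absolute value at most $N$. Thus
$$\operatorname{tr}M(P)\le D\bigl((\ell/d)^d+d!/N\bigr).$$

If $0\preceq M\preceq I$ and $|t|\le\frac14$, then $\mathbb E\exp\bigl(t(g^\top Mg-\operatorname{tr}M)\bigr)\le e^{2t^2D}$. This follows by diagonalizing $M$ and using $-\frac12\log(1-2x)\le x+2x^2$ for $|x|\le\frac14$. For $0<\varepsilon<1$, Markov's inequality with $t=\pm\varepsilon/4$ gives
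$$\Pr\bigl(|g^\top Mg-\operatorname{tr}M|>\varepsilon D\bigr)\le2e^{-\varepsilon^2D/8}.$$

By the standard volume bound, the projections of rank $r$ have an $\varepsilon$-net in operator norm of size at most $(3/\varepsilon)^{d^2N^2}$. Since $D\ge N^3$, for large $N$ there is a $g$ whose deviation is at most $\varepsilon D$ for $M=I$ and for every $M(P)$ with $P$ in the net. Also $\|M(P)-M(P')\|_{\rm op}\le d\|P-P'\|_{\rm op}$. For this $g$,
$$\frac{\mathcal C_s(T)}{\|T\|^2}\le\frac{(\ell/d)^d+d!/N+\varepsilon}{1-\varepsilon}+d\varepsilon. \tag{5}$$

Let $N\to\infty$ and then $\varepsilon\to0$. With $\ell=1$, (4) and (5) give $\inf\mathcal C_s/\mathcal C\le d!/d^d$. With $\ell=d-1$, they give the stated lower bound for $\sup\mathcal E_s/\mathcal E$, which equals $3/2$ when $d=2$. Theorem 1 supplies the reverse inequalities where equality is claimed. The asymptotic formula follows from $(1-1/d)^d=e^{-1}\bigl(1-\frac1{2d}+O(d^{-2})\bigr)$. ∎

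## 5. Proof of Theorem 3

For part 1, use Lemma 5 to make the optimal projections equal within each block $i\ge2$. Contracting $T$ with the corresponding unit vectors leaves a symmetric matrix. By the spectral theorem and the Eckart–Young theorem, this matrix has a symmetric best approximation of rank at most $r_1$. This proves part 1.

Part 2 follows from the next proposition.

**Proposition 8.** *Let $2\le r\le n-2$ and $\dim V=n$. Suppose one of the following holds:*

- *$d\in\{2,3\}$ and $W=\mathbb R^2$;*
- *$d=3$, $r\ge3$ and $W=\mathbb R$;*
- *$d\ge4$ and $W=\mathbb R$.*

*Then there is $T\in S^dV\otimes W$ with $\max F(P_1,\dots,P_d)>\max F(P,\dots,P)$, both maxima being over projections of rank $r$.*

To deduce part 2, embed $W$ isometrically in $\bigotimes_{i\ge2}S^{d_i}V_i$. Send its first basis vector to $\bigotimes_{i\ge2}z_i^{\otimes d_i}$, where the $z_i$ are unit vectors. If $W=\mathbb R^2$, choose $i\ge2$ with $r_i\ge2$, and send the second basis vector to the same product with $z_i$ replaced by an orthogonal unit vector.

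The image of $W$ is fixed by some admissible $\bigotimes_{i\ge2}P_i^{\otimes d_i}$, and projections do not increase norms. So the two maxima in Proposition 8 equal $\mathcal C(T)$ and $\mathcal C_s(T)$. By continuity, the strict inequality holds on an open subset of $\mathcal S$.

The proof of the proposition starts from the form $\operatorname{Re}(z_1\cdots z_d)$ on $\mathbb C=\mathbb R^2$, which has a continuum of nonsymmetric best rank-one approximations [F1, CR]. We perturb it so that a nonsymmetric maximizer gains more than every symmetric one.

### 5.1. The construction

Identify projections with their ranges, and tensors with multilinear maps $V^d\to W$. Choose an orthogonal decomposition
$$V=U\oplus E\oplus\mathbb Rf\oplus Z,$$
where $U$ has orthonormal basis $e_1,\dots,e_{r-1}$, $E=\mathbb R^2$ and $|f|=1$.

Write $u(\theta)=(\cos\theta,\sin\theta)\in E$ and $u_j=u(\theta_j)$. For $I\subset[d]=\{1,\dots,d\}$ put $\theta_I=\sum_{j\in I}\theta_j$. The functions $\cos\theta_I$ and $\sin\theta_I$ are the real and imaginary parts of a product of complex numbers, so they are multilinear in $(u_j)_{j\in I}$. Define symmetric $d$-linear forms on $E$ by
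$$H(u_1,\dots,u_d)=\cos\theta_{[d]},\qquad 
L_p(u_1,\dots,u_d)=-\binom dp^{-1}\sum_{|I|=p}\sin\theta_I\,\sin\theta_{[d]\setminus I}.$$
On the set $\Theta=\{\theta:\theta_{[d]}\in\pi\mathbb Z\}$ we have $\sin\theta_{[d]\setminus I}=-H\sin\theta_I$. Hence on $\Theta$,
$$H^2=1,\qquad HL_p=s_p(\theta):=\binom dp^{-1}\sum_{|I|=p}\sin^2\theta_I. \tag{6}$$

Let $w$, and $w'$ if $W=\mathbb R^2$, be an orthonormal basis of $W$. Choose an integer $k$ and tensors $Y\in S^{d-k}U\otimes W$ and $Y'\in S^{d-k-1}U\otimes W$ as follows.

| Case | $k$ | $Y$ | $Y'$ |
|---|---|---|---|
| $d\in\{2,3\}$, $W=\mathbb R^2$ | $1$ | $e_1^{\otimes(d-1)}\otimes w'$ | $e_1^{\otimes(d-2)}\otimes w'$ |
| $d=3$, $r\ge3$, $W=\mathbb R$ | $1$ | $2^{-1/2}(e_1\otimes e_2+e_2\otimes e_1)\otimes w$ | $2^{1/2}e_2\otimes w$ |
| $d\ge4$, $W=\mathbb R$ | $d-2$ | $e_1\otimes e_1\otimes w$ | $e_1\otimes w$ |

In every case:

- **(Y1)** $\|Y\|=1$, and $\langle Y(x,\cdot),Y'\rangle=\langle x,e_1\rangle$ for $x\in U$.
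- **(Y2)** If $k=1$, then $Y\perp e_i^{\otimes(d-1)}\otimes w$ for all $i$.
- **(Y3)** If $k=d-1$, which means $d=2$, then $Y$ and $Y'$ take values in $w^\perp$.

Let $\eta=0$ if $d\ne3$. If $d=3$, let $\eta>0$ be a small constant, to be fixed in §5.3. Put
$$\Lambda=2^d,\qquad a=|2k-d|,\qquad \rho=1+(d-1)\eta,\qquad b=\frac d{\rho\Lambda^2}\binom{d-1}k^2 .$$
Define the symmetric tensor $T_\varepsilon$ by the following components, where a dot stands for the remaining arguments, all taken in $U$:
$$\begin{aligned}
T_\varepsilon(\cdot)&=\Lambda\textstyle\sum_ie_i^{\otimes d}\otimes w,\\
T_\varepsilon(f,f,\cdot)&=-\eta\Lambda\,e_1^{\otimes(d-2)}\otimes w,\\
T_\varepsilon(u_1,\dots,u_d)&=\Bigl(H+\tfrac12\varepsilon^4\tbinom dkL_k-\tfrac12\varepsilon^6bL_a\Bigr)w,\\
T_\varepsilon(u_1,\dots,u_k,\cdot)&=\varepsilon^2\cos\theta_{[k]}\;Y,\\
T_\varepsilon(u_1,\dots,u_k,f,\cdot)&=2\varepsilon\sin\theta_{[k]}\;Y'.
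\end{aligned}$$
All components not obtained from these by permuting arguments are zero. Let $F_\varepsilon$ be the form associated with $T_\varepsilon$. Implied constants below are independent of $\varepsilon$.

### 5.2. Local expansion

Fix $\theta\in\Theta$. Let $P_j=U\oplus\mathbb Ru_j$ and $v_j=u(\theta_j+\pi/2)$, so that $P_j^\perp=\mathbb Rv_j\oplus\mathbb Rf\oplus Z$.

Parametrize the subspaces near $P_j$ as graphs of linear maps $X_j:P_j\to P_j^\perp$. An isometry from $P_j$ onto the graph is
$$O_j=(I+X_j)(I+X_j^\top X_j)^{-1/2}=I+X_j-\tfrac12X_j^\top X_j+O(\|X_j\|^3).$$
The value of $F_\varepsilon$ at these graphs is $F_\varepsilon(\theta;X)=\|T_\varepsilon(O_1\cdot,\dots,O_d\cdot)\|^2$. We compute its Taylor expansion in $X$.

**Constant term.** Put $\mu_\varepsilon=\Lambda^2(r-1)+1+\varepsilon^4\binom dk$. By (6),
$$\begin{aligned}F_\varepsilon(\theta;0)&=\Lambda^2(r-1)+\Bigl(1+\varepsilon^4\tbinom dks_k-\varepsilon^6bs_a+O(\varepsilon^8)\Bigr)+\varepsilon^4\tbinom dk(1-s_k)\\&=\mu_\varepsilon-\varepsilon^6b\,s_a(\theta)+O(\varepsilon^8).\end{aligned}$$

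**Linear term.** For $x\in P_j$ and $y\in P_j^\perp$, the derivative in the direction $X_j=yx^\top$ is
$$2\sum_{I\subset[d]\setminus\{j\}}\bigl\langle T_\varepsilon(x,u_I,\cdot),\,T_\varepsilon(y,u_I,\cdot)\bigr\rangle,\qquad u_I=(u_l)_{l\in I}.$$
It vanishes for $y\in Z$. There are four other cases.

- $x\in U$, $y=v_j$. Both $|I|$ and $|I|+1$ must lie in $\{0,k,d\}$. So either $|I|=0$ and $k=1$, or $|I|=k=d-1$. These terms vanish by (Y2) and (Y3).
- $x=u_j$, $y=f$. We need $|I|=k=d-1$, and the term vanishes by (Y3).
- $x=u_j$, $y=v_j$. The terms with $|I|=k-1$ are $O(\varepsilon^4)$. So is the term with $|I|=d-1$, since $H(v_j,u_I)=-\sin\theta_{[d]}=0$.
- $x\in U$, $y=f$. Only $|I|=k$ contributes. By (Y1) the derivative is $2\varepsilon^3g_j(\theta)\langle x,e_1\rangle$, where
$$g_j(\theta)=\sum_{|I|=k,\ j\notin I}\sin2\theta_I .$$

**Quadratic term at $\varepsilon=0$.** Regard $T_0$ as scalar valued. Its restriction to $P_1\times\dots\times P_d$ is $\Lambda\sum_ie_i^{\otimes d}+\cos\theta_{[d]}\;u_1\otimes\dots\otimes u_d$. Also, $T_0$ vanishes when its $j$th argument lies in $P_j^\perp$ and each other argument lies in its $P_l$. The quadratic term is therefore
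$$\begin{aligned}q_\theta(X)={}&-\sum_j\Bigl(\Lambda^2\sum_i|X_je_i|^2+|X_ju_j|^2\Bigr)\\
&+2\sum_{j<l}\Bigl(\Lambda\sum_iT_0(X_je_i,X_le_i,e_i,\dots,e_i)+\cos\theta_{[d]}\;T_0(X_ju_j,X_lu_l,u_{[d]\setminus\{j,l\}})\Bigr).\end{aligned} \tag{7}$$

Altogether,
$$\begin{aligned}F_\varepsilon(\theta;X)={}&\mu_\varepsilon-\varepsilon^6b\,s_a(\theta)+2\varepsilon^3\sum_jg_j(\theta)\langle X_je_1,f\rangle+q_\theta(X)\\&+O\bigl(\varepsilon^8+\varepsilon^4\|X\|+\varepsilon\|X\|^2+\|X\|^3\bigr).\end{aligned} \tag{8}$$

### 5.3. The symmetric maximum

Put $\phi_h=h\pi/d$ and $P^h=U\oplus\mathbb Ru(\phi_h)$ for $0\le h<d$.

**Step 1. For $\varepsilon=\eta=0$, the maximizers of $F_0(P,\dots,P)$ are exactly the $P^h$.**

Here $T_0=\Lambda B+H$ with $B=\sum_ie_i^{\otimes d}$. For a projection $P$ of rank $r$, let $t=\sum_i|e_i-Pe_i|^2$. Projecting only one mode gives
$$\|P^{\otimes d}B\|^2\le\sum_i|Pe_i|^2=r-1-t .$$
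The component of $Pe_i$ in $E$ has norm at most $|e_i-Pe_i|\le1$. Hence $\langle P^{\otimes d}B,H\rangle\le t$.

Let $K$ be the $2\times2$ compression of $P$ to $E$, and put $\kappa=K_{11}-K_{22}+2\sqrt{-1}K_{12}$. Then $|\kappa|$ is the difference of the eigenvalues of $K$, so $|\kappa|\le1$. Since $H=\operatorname{Re}\,(1,\sqrt{-1})^{\otimes d}$,
$$\|P^{\otimes d}H\|^2=\tfrac12\bigl((\operatorname{tr}K)^d+\operatorname{Re}\kappa^d\bigr).$$
Also $\operatorname{tr}K\le\min(2,1+t)$, so $(\operatorname{tr}K)^d\le1+2^dt$. Adding these estimates,
$$F_0(P,\dots,P)\le\mu_0-(\Lambda^2-2\Lambda-2^{d-1})t-\tfrac12(1-\operatorname{Re}\kappa^d).$$
The number $\Lambda^2-2\Lambda-2^{d-1}$ is positive. So the value is at most $\mu_0$, and equality requires $t=0$ and $\kappa^d=1$. In that case $K$ has eigenvalue $1$, so $P=U\oplus\mathbb Ru(\phi)$ for some $\phi$, and $\kappa=e^{2\sqrt{-1}\phi}$. Thus $P$ is one of the $P^h$. Each $P^h$ attains $\mu_0$.

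**Step 2. These maxima are nondegenerate.**

Take $\theta=(\phi_h,\dots,\phi_h)$ and $X_1=\dots=X_d=X$. Write $v=v_1$, $y_0=Xu_1$ and $y_i=Xe_i$. For $d\ge3$, (7) becomes
$$-d\Lambda^2\sum_{i\ge1}|y_i|^2-d|y_0|^2-d(d-1)\langle y_0,v\rangle^2-d(d-1)\eta\Lambda^2\langle y_1,f\rangle^2 .$$
For $d=2$ there is the additional term $\pm2\Lambda\sum_{i\ge1}\langle y_i,v\rangle^2$. In both cases the form is diagonal and negative definite. With $s=\langle Xe_1,f\rangle$, the coefficient of $s^2$ is $-d\rho\Lambda^2$.

For $d=3$ we now fix $\eta$. At $\varepsilon=0$ the $P^h$ are critical points of value $\mu_0$ for every $\eta$. For small $\eta$, compactness places all global maximizers in fixed coordinate balls about the $P^h$ on which the function is strictly concave. So we can fix $\eta>0$ for which the $P^h$ are still exactly the global maximizers.

**Step 3. The perturbed maximum.**

As $\varepsilon\to0$, every symmetric maximizer approaches the set $\{P^h\}$. Its value is at least the value at the nearby $P^h$. By (8) and negative definiteness, its coordinate $X$ is $O(\varepsilon^3)$. The error term in (8) is then $O(\varepsilon^7)$.

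At $\theta=(\phi_h,\dots,\phi_h)$ we have $g_j=\binom{d-1}k\sin2k\phi_h$. Since $d\phi_h\in\pi\mathbb Z$, we also have $s_a=\sin^2a\phi_h=\sin^22k\phi_h$. The linear and quadratic terms of (8) sum to at most
$$\max_s\Bigl(2d\varepsilon^3\tbinom{d-1}k\sin(2k\phi_h)\,s-d\rho\Lambda^2s^2\Bigr)=\varepsilon^6b\sin^22k\phi_h .$$
This cancels the term $-\varepsilon^6bs_a$. Therefore
$$\max_PF_\varepsilon(P,\dots,P)\le\mu_\varepsilon+O(\varepsilon^7). \tag{9}$$

### 5.4. A better nonsymmetric point

Take $\theta=(\delta,-\delta,0,\dots,0)\in\Theta$. Counting the sets $I$ that contain exactly one of $1$ and $2$ gives
$$-g_1=g_2=\binom{d-2}{k-1}\sin2\delta,\qquad s_a=\frac{2a(d-a)}{d(d-1)}\sin^2\delta .$$
Let $X_1=s\,fe_1^\top$, $X_2=-X_1$ and $X_j=0$ for $j>2$, where $s=\varepsilon^3g_1/\Lambda^2$. By (7),
$$q_\theta(X)=-2\Lambda^2(1-\eta)s^2\ge-2\Lambda^2s^2 .$$
So (8) gives
$$F_\varepsilon(\theta;X)\ge\mu_\varepsilon+\Gamma\varepsilon^6+O(\varepsilon^7),\qquad \Gamma=\frac{2g_1^2}{\Lambda^2}-bs_a. \tag{10}$$
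Using $\binom{d-2}{k-1}=\frac k{d-1}\binom{d-1}k$, we find
$$\Gamma=\frac{2\binom{d-1}k^2\sin^2\delta}{(d-1)^2\Lambda^2}\left[4k^2\cos^2\delta-\frac{(d-1)a(d-a)}\rho\right].$$
At $\delta=0$ the bracket equals

- $4$ if $d=2$, where $k=1$ and $a=0$;
- $4-4/(1+2\eta)$ if $d=3$, where $k=a=1$;
- $4(d-2)^2-4(d-1)(d-4)=4d$ if $d\ge4$, where $k=d-2$ and $a=d-4$.

Each value is positive. Fix a small $\delta>0$, so that $\Gamma>0$. For small $\varepsilon>0$, the lower bound (10) exceeds the upper bound (9). This proves Proposition 8 and Theorem 3. ∎

### 5.5. Proof of Corollary 4

Take $d=2$, and let $A$ be the projection of $T_\varepsilon$ onto the subspaces of §5.4. These subspaces have orthonormal bases
$$\Bigl(\tfrac{e_1+sf}{\sqrt{1+s^2}},e_2,\dots,e_{r-1},u(\delta)\Bigr),\qquad\Bigl(\tfrac{e_1-sf}{\sqrt{1+s^2}},e_2,\dots,e_{r-1},u(-\delta)\Bigr).$$
In these bases the $w$-slice of $A$ is diagonal and positive definite. The $w'$-slice is zero except in positions $(1,r)$ and $(r,1)$, and both of these entries equal $(\varepsilon^2\cos\delta-2\varepsilon s\sin\delta)/\sqrt{1+s^2}$.

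A positive definite matrix and a symmetric matrix can be simultaneously diagonalized by congruence. So $A$ has tensor rank at most $r$.

Every tensor of border rank at most $r$ belongs to the closed set $\mathcal M$ for the format with blocks $(n,2,r)$ and $(2,1,2)$. By (9) and (10), $A$ is strictly closer to $T_\varepsilon$ than the closed set $\mathcal M\cap\mathcal S$ is. The same holds for all nearby $T\in\mathcal S$, which proves the corollary. ∎
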